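\documentclass[fleqn,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,stmaryrd}

\newcommand{\Act}{\mathcal{A}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\step}[1]{\xrightarrow{#1}}
\newcommand{\wstep}[1]{\overset{#1}{\Longrightarrow}}
\newcommand{\sil}{\Longrightarrow}
\newcommand{\neu}{\Longrightarrow_0}
\newcommand{\mv}[1]{\overset{#1}{\longmapsto}}
\newcommand{\ms}[1]{\lbag #1\rbag}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{Unique Parallel Decomposition of Infinite Behaviour\\
in Branching and Weak Bisimulation Semantics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We call a process tame if none of its visible traces ends in the infinite repetition of a single action. We prove that, over a finite alphabet, every tame process has a unique decomposition with respect to interleaving, both modulo branching and modulo weak bisimilarity. The process need not be able to terminate, and it may be infinitely branching and divergent. No weaker prohibition of traces suffices. Over an infinite alphabet, uniqueness persists modulo branching bisimilarity and fails modulo weak bisimilarity. The proofs use a general decomposition theorem for commutative monoids that has no cancellation hypothesis.
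\end{abstract}

\section{Introduction}

Milner and Moller \cite{MM93} proved that, modulo strong bisimilarity, a finite process is an interleaving of indecomposable processes in exactly one way. Moller \cite{Mol89} treated CCS parallel composition and weak bisimilarity. For strong bisimilarity the theorem was extended to normed processes, which can always terminate \cite{Chr93,CHM93}, and Luttik and van Oostrom \cite{LO05} gave its proof an algebraic form.

Silent steps make infinite behaviour harder to handle. Luttik \cite{Lut16} showed that a commutative monoid has unique decomposition if it carries a weak decomposition order satisfying power cancellation. He deduced unique decomposition modulo branching and weak bisimilarity for the \emph{bounded} expressions of a calculus with prefix iteration, those with a bound on the length of their visible traces. He also found a normed process with two decompositions. Later results cover recursion-free CCS modulo branching bisimilarity \cite{ACIL22} and finite processes of the $\pi$-calculus \cite{LL16}; see \cite{DELL16} for the applied $\pi$-calculus. For branching and weak bisimilarity, all these theorems assume finite behaviour.

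In this article we show that termination is not needed. It is enough to exclude traces of the form $wa^\omega$, and we call processes without such traces \emph{tame}. Our main result, Theorem~\ref{thm:main}, says in particular:
\begin{quote}
Over a finite alphabet, every tame state of every labelled transition system has a unique parallel decomposition, both modulo branching and modulo weak bisimilarity.
\end{quote}
This includes the bounded expressions of \cite{Lut16}. It also includes bounded buffers, and more generally all finite-state processes in which each cycle is silent or carries two different visible actions.

We also determine how far the statement extends. Tameness is the weakest prohibition of traces that suffices (Corollary~\ref{cor:optimal}). Over an infinite alphabet the statement remains true if each state enables finitely many actions. Without that condition, decompositions need not exist; those that exist are unique modulo branching bisimilarity, but not always modulo weak bisimilarity. With CCS communication the statement fails for a four-state process, but it holds for all processes without infinite visible traces (Theorem~\ref{thm:ccs}).

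Several ingredients have a history. Lemma~\ref{lem:minimal} is a version of Milner's minimal counterexample technique, as developed in \cite{LO05,Lut16}. Lemma~\ref{lem:transfer} adapts the classical proof of cancellation for finite processes \cite{CH89,Mol89,MM93}. We claim no novelty for cancellation in the absence of $\tau$: Christensen, Hirshfeld and Moller \cite{CHM93} use cancellation to decide strong bisimilarity of normed and of \emph{live} basic parallel processes, and liveness is, as we recall it, essentially tameness without silent steps. Classifying transitions by their effect on additive invariants is an idea of Jan\v{c}ar \cite{Jan03}. The calculation in Proposition~\ref{prop:gcd} is borrowed from the ideal theory of completely integrally closed monoids \cite{HK98}.

Section~\ref{sec:processes} contains definitions and counterexamples. Section~\ref{sec:monoids} proves the general theorem on commutative monoids. In Section~\ref{sec:cancellation} we apply it to one action at a time and obtain cancellation. In Section~\ref{sec:main} we construct greatest common divisors of processes and deduce the main result. Section~\ref{sec:ccs} deals with communication, and Section~\ref{sec:conclusion} lists what remains open.

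\section{Tame processes}\label{sec:processes}

\paragraph{Processes and bisimilarity}
Let $\Act$ be a set of visible actions and let $\tau\notin\Act$. The letters $a,b$ denote visible actions, and $\alpha,\beta$ denote elements of $\Act\cup\{\tau\}$. A \emph{process} is a state of an arbitrary transition system with these labels.\footnote{To avoid proper classes, fix any infinite cardinal as a bound on the number of reachable states. All our constructions respect such a bound.} The process $\mathbf 0$ has no transitions. The transitions of $P\parallel Q$ are $P\parallel Q\step{\alpha}P'\parallel Q$ for $P\step{\alpha}P'$, and $P\parallel Q\step{\alpha}P\parallel Q'$ for $Q\step{\alpha}Q'$.

Both $\sil$ and $\wstep{\tau}$ denote a sequence of zero or more $\tau$-steps, and $\wstep{a}$ denotes $\sil\step{a}\sil$. We write $P\step{(\alpha)}P'$ if $P\step{\alpha}P'$, or if $\alpha=\tau$ and $P=P'$. We say that $P$ \emph{enables} $a$ if $P\wstep{a}P'$ for some $P'$. A \emph{trace} is the sequence of visible labels of a finite or infinite run.

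\begin{defn}[\cite{Mil89,GW96}]
A symmetric relation $R$ is a \emph{weak bisimulation} if $P\mathrel{R}Q$ and $P\step{\alpha}P'$ imply $Q\wstep{\alpha}Q'$ for some $Q'$ with $P'\mathrel{R}Q'$. It is a \emph{branching bisimulation} if they imply $Q\sil Q''\step{(\alpha)}Q'$ for some $Q'',Q'$ with $P\mathrel{R}Q''$ and $P'\mathrel{R}Q'$. The largest such relations are denoted by $\approx_w$ and $\approx_b$.
\end{defn}

We write $\approx$ for either relation. It is an equivalence compatible with $\parallel$ \cite{Mil89,GW96,Bas96}, and its classes form a commutative monoid. We write this monoid \emph{additively}: $[P]+[Q]=[P\parallel Q]$ and $0=[\mathbf 0]$. The symbol $+$ never denotes choice. A transition relation holds between two classes if it holds between some of their members. We use the following standard consequences of the definitions.
\begin{itemize}
\item[(P1)] If $x\wstep{\alpha}x'$ and $P\in x$, then $P\wstep{\alpha}P'$ for some $P'\in x'$. Modulo $\approx_b$, if $x\step{\alpha}x'$ and $P\in x$, then $P\sil P''\step{(\alpha)}P'$ for some $P''\in x$ and $P'\in x'$.
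\item[(P2)] The relation $\sil$ is a partial order on classes.
\item[(P3)] $x+y\wstep{\alpha}w$ if and only if $w=x'+y'$, where either $x\wstep{\alpha}x'$ and $y\sil y'$, or $x\sil x'$ and $y\wstep{\alpha}y'$.
\item[(P4)] $x=0$ if and only if $x$ enables no visible action.
\end{itemize}
For antisymmetry in (P2), note that if $[P]\sil[Q]\sil[P]$, then adding $(P,Q)$ and $(Q,P)$ to $\approx$ gives a bisimulation.

In any commutative monoid, $x$ \emph{divides} $y$ if $x+r=y$ for some $r$. An element $p\neq0$ is \emph{indecomposable} if $p=x+y$ implies $x=0$ or $y=0$. A \emph{decomposition} of $x$ is a finite multiset $A$ of indecomposables whose sum $\Sigma A$ is $x$. The monoid has \emph{unique decomposition} if each element has exactly one decomposition. A decomposition of a process is a decomposition of its class.

\begin{defn}
A process is \emph{tame} if it has no trace $wa^\omega$ with $w\in\Act^*$ and $a\in\Act$. It is \emph{locally finite} if every process reachable from it enables only finitely many visible actions.
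\end{defn}

Both properties are preserved by $\approx$ and by transitions. Each holds for $P\parallel Q$ exactly when it holds for $P$ and for $Q$, so restricting attention to such processes does not affect indecomposability. Local finiteness is automatic if $\Act$ is finite; it does not restrict branching.

\paragraph{Counterexamples}
Each of the two properties is needed both for existence and, modulo $\approx_w$, for uniqueness. The examples for tameness are known.

\begin{exmp}[\cite{MM93,Lut16}]\label{exa:loop}
Let $L$ have the single transition $L\step{a}L$. If $L\approx P_1\parallel\dots\parallel P_k$, then some $P_i$ cannot reach the class $0$. Every process reachable from this $P_i$ enables $a$ and nothing else, so $P_i\approx L\approx L\parallel L$. Hence $L$ has no decomposition.

If $P\step{a}P$, $P\step{\tau}Q$ and $Q\step{b}\mathbf 0$ are the only transitions, then $P$ and $Q$ are inequivalent indecomposables and $P\parallel P\approx P\parallel Q$.
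\end{exmp}

\begin{exmp}\label{exa:infinite}
Let $b_0,b_1,\dots$ be distinct actions. For $S\subseteq\N$, let $W_S$ have the transitions $W_S\step{b_i}W_{S\setminus\{i\}}$ with $i\in S$. No trace of $W_\N$ contains an action twice, so $W_\N$ is tame. Suppose $W_\N\approx P_1\parallel\dots\parallel P_k$, and let $S_j$ be the set of $i$ such that $b_i$ occurs in a trace of $P_j$. These sets partition $\N$. Deleting all transitions labelled $b_i$ with $i\notin S_j$ preserves $\approx$ and yields $P_j\approx W_{S_j}$. Some $S_j$ is infinite, and then $P_j$ is not indecomposable. So $W_\N$ has no decomposition.
\end{exmp}

\begin{exmp}\label{exa:weak}
We construct a tame process with two decompositions modulo $\approx_w$. For $g:\N\to\N$, both $X_g$ and $Y_g$ have, whenever $g(i)>0$, a $b_i$-step that lowers $g(i)$ by one. Further, $X_g\step{\tau}X_{g-h}$ for every eventually constant $h$ with $0\le h\le g$, and $Y_g\step{\tau}Y_{g-h}$ for every eventually zero $h$ with $0\le h\le g$.

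If $g$ tends to infinity, then for every $g'$
\begin{equation}\label{eq:absorb}
X_g\parallel X_{g'}\approx_w X_{g+g'}\approx_w X_g\parallel Y_{g'}.
\end{equation}
Indeed, these pairs and their converses form a weak bisimulation. The only step whose answer is not immediate is the subtraction of $h$ from $g+g'$. It is answered by subtracting $\min(h,g)$ from $g$, and the remainder, which is eventually zero, from $g'$.

Let $X=X_{\mathrm{id}}$ and $Y=Y_{\mathrm{id}}$. For a further action $a$, let $P$ and $Q$ have the transitions
\[
P\step{a}X,\qquad P\step{\tau}Q,\qquad Q\step{a}Y.
\]
The traces of $X_g$, and those of $Y_g$, determine $g$. Since $X$ can silently lower infinitely many values and $Y$ cannot, $X$ is equivalent to no $Y_g$. Hence $P\not\approx_w Q$. Both are tame. Both are indecomposable, as they enable only $a$ and do not have the trace $aa$.

By \eqref{eq:absorb}, adding to $\approx_w$ the pairs $(X_g\parallel P,X_g\parallel Q)$ with $g$ tending to infinity, and their converses, gives a weak bisimulation. So $X\parallel P\approx_w X\parallel Q$, and $P\parallel Q$ can answer every step of $P\parallel P$. The converse holds because $P\parallel P\step{\tau}P\parallel Q$. Thus $P\parallel P\approx_w P\parallel Q$.
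\end{exmp}

\section{Decomposition in commutative monoids}\label{sec:monoids}

In this section $N$ is an arbitrary commutative monoid.

\begin{defn}
A preorder $\preceq$ on $N$ is \emph{splitting} if, for all $x,y,z\in N$,
\begin{enumerate}
\item $0\preceq x$;
\item $x\preceq y$ implies $x+z\preceq y+z$ (compatibility);
\item $x\preceq y+z$ implies $x=y'+z'$ for some $y'\preceq y$ and $z'\preceq z$ (precompositionality).
\end{enumerate}
We write $x\lhd y$ if $x+r\preceq y$ for some $r\ne0$.
\end{defn}

The \emph{weak decomposition orders} of \cite{Lut16} are the splitting partial orders that are well-founded and Archimedean. The latter means that $x=0$ whenever $nx\preceq y$ for all $n$.

Let $\preceq$ be a splitting partial order such that $\lhd$ is well-founded. Every divisor of $x$ is below $x$; in particular $0$ has no divisor but itself. An indecomposable that is below a sum is below one of the summands. If $x=y+z$ with $y,z\neq0$, then $y,z\lhd x$, so by induction every element has a decomposition.

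A \emph{descendant} of a decomposition $B=\ms{q_1,\dots,q_n}$ is obtained by choosing $q_i'\preceq q_i$ and replacing each $q_i$ with $q_i'\neq q_i$ by a decomposition of $q_i'$. The members that replace $q_i$ are strictly below it. Every $x\preceq\Sigma B$ has a decomposition that is a descendant of $B$. Writing $B(q)$ for the multiplicity of $q$, we have for each descendant $E$ of $B$:
\begin{equation}\label{eq:desc}
\text{if }E(r)>B(r),\text{ then }E(q)<B(q)\text{ for some }q\succ r.
\end{equation}
To see this, take $q$ maximal among the replaced members strictly above $r$.

The next lemma locates a failure of uniqueness in a context $C$ that is forced to stay fixed.

\begin{lem}\label{lem:minimal}
Let $\preceq$ be a splitting partial order on $N$ with $\lhd$ well-founded, and suppose that $N$ does not have unique decomposition. Then there are an indecomposable $p$, an element $y\not\succeq p$, and a finite multiset $C$ of indecomposables $\succeq p$, with sum $c$, such that $c+p=c+y$. Moreover, the set $D=\{x: x\preceq p\text{ or }x\preceq y\}$ has the following property.
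\begin{itemize}
\item[\rm(R)] Let $x_1,x_2\in D$, let $X$ be a decomposition of $x_1$, and let $C\uplus X=\ms{q_1,\dots,q_n}$. If $q_i'\preceq q_i$ for all $i$ and $\sum_i q_i'=c+x_2$, then the multiset of those $q_i$ with $q_i'=q_i$ includes $C$.
\end{itemize}
\end{lem}
\begin{proof}
Let $s$ be $\lhd$-minimal among the elements with two decompositions. Let $B^{\succeq r}$ denote the part of a multiset $B$ formed by its members $\succeq r$. We claim:
\begin{itemize}
\item[($*$)] If $A$ and $B$ are decompositions of the same $s'\preceq s$, with $A(r)>B(r)$ and $A(q)=B(q)$ for all $q\succ r$, then $A=B^{\succeq r}\uplus\ms{r}$.
\end{itemize}
The multiset $T=B^{\succeq r}\uplus\ms{r}$ is included in $A$. If the inclusion were proper, then $\Sigma T\lhd s$, so $T$ would be the only decomposition of $\Sigma T$. As $\Sigma T\preceq\Sigma B$, it would be a descendant of $B$, contrary to \eqref{eq:desc}. This proves ($*$).

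Now let $A\ne B$ be decompositions of $s$. Choose $p$ maximal with $A(p)\ne B(p)$, say $A(p)>B(p)$, and put $C=B^{\succeq p}$. By ($*$), $A=C\uplus\ms{p}$. Let $y$ be the sum of the remaining members of $B$. Then $s=c+p=c+y$ and $p\not\preceq y$. In particular, no $q\succ p$ is below an element of $D$.

To prove (R), let $U$ be the multiset of unchanged $q_i$, and let $E$ be a descendant of $C\uplus X$ belonging to the chosen $q'_i$. Suppose that $U(r)<C(r)$ for some $r$, and take $r$ maximal with this property. Then $r\succeq p$. For $q\succ r$ we have $X(q)=0$ and $U(q)\ge C(q)$, so all copies of $q$ are unchanged. Consequently no replacement introduces a member $\succeq r$, and
\[
E(r)=U(r)<C(r),\qquad E(q)=C(q)\quad\text{for all }q\succ r.
\]
Let $X_2$ be a decomposition of $x_2$. It has no member $\succ r$, and $c+x_2\preceq c+x_1\preceq s$. So ($*$) applies to $C\uplus X_2$ and $E$, and gives
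\[
C\uplus X_2=E^{\succeq r}\uplus\ms{r}\subseteq C.
\]
Thus $X_2$ is empty, and $C$ and $E$ are distinct decompositions of $c$. This contradicts $c\lhd s$.
\end{proof}

\begin{rem}
\emph{Power cancellation} \cite{Lut16} is the requirement that $kr+x=kr+x'$ implies $x=x'$ whenever $r$ is indecomposable and $r\not\prec x,x'$. It allows us to remove the members of $C$ from $c+p=c+y$, maximal ones first, which gives the contradiction $p=y$. So a splitting partial order with power cancellation yields unique decomposition as soon as $\lhd$ is well-founded. For total monoids this generalises the main theorem of \cite{Lut16}: an Archimedean order excludes $x+r=x$ for $r\neq0$, so that ${\lhd}\subseteq{\prec}$.
\end{rem}

We shall need a conclusion for monoids in which no cancellation law is known. Given a splitting preorder, put
\[
x\sqsubseteq y\quad\text{if}\quad x+z\preceq y+z\text{ for some }z,
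\]
and put $x\equiv y$ if $x\sqsubseteq y\sqsubseteq x$. Then $\sqsubseteq$ is a preorder, and $x+z\sqsubseteq y+z$ is equivalent to $x\sqsubseteq y$. So $\equiv$ is a congruence, and the \emph{stable quotient} $N/{\equiv}$ is cancellative. If $\preceq$ is antisymmetric, $x\equiv y$ just means that $x+z=y+z$ for some $z$.

Let $\oplus$ be the natural sum of ordinals: $\xi\oplus\eta$ is the least ordinal exceeding all $\xi'\oplus\eta$ with $\xi'<\xi$ and all $\xi\oplus\eta'$ with $\eta'<\eta$. It is associative, commutative and strictly monotone. A \emph{rank} for $\preceq$ is a monotone map $\rho$ from $N$ to the ordinals such that $\rho(x+y)=\rho(x)\oplus\rho(y)$, and $\rho(x)=0$ only for $x=0$.

\begin{thm}\label{thm:stable}
Let $\preceq$ be a splitting preorder on $N$ that has a rank or is a well-founded partial order.
\begin{enumerate}
\item The stable quotient $N/{\equiv}$ has unique decomposition.
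\item Let $w\in N$ and $x_0\succeq x_1\succeq\cdots$. If, modulo $\equiv$, each $x_n$ divides a multiple of $w$, then $x_n\equiv x_{n+1}$ for all large $n$.
\end{enumerate}
\end{thm}
\begin{proof}
Call a symmetric relation $R\subseteq{\equiv}$ an \emph{order bisimulation} if $x\mathrel{R}y$ and $x'\preceq x$ imply $x'\mathrel{R}y'$ for some $y'\preceq y$. The union $\sim$ of all order bisimulations is an order bisimulation and an equivalence. It is a congruence, because $\{(x+z,y+z):x\sim y,\ z\in N\}$ is an order bisimulation by precompositionality and compatibility. We shall show that $N'=N/{\sim}$ has unique decomposition, and then that $\sim$ equals $\equiv$.

Put $[x]\preceq[y]$ if $x\sim y'\preceq y$ for some $y'$. As $\sim$ is an order bisimulation, this is well defined and transitive, and it inherits the three properties of a splitting preorder. It is also antisymmetric: if $x\sim y'\preceq y$ and $y\sim x'\preceq x$, then $x\equiv y$, and adding $(x,y)$ and $(y,x)$ to $\sim$ gives an order bisimulation.

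Next, $\lhd$ is well-founded on $N'$. A rank is constant on $\equiv$-classes, so it induces a rank on $N'$, which is strictly monotone for $\lhd$. If instead $\preceq$ is a well-founded partial order on $N$, then it is well-founded on $N'$, because descending sequences lift. It then suffices to show that $[x]+[r]=[x]$ implies $[r]=0$, for this gives ${\lhd}\subseteq{\prec}$. The equation implies $r\equiv0$. The set $Z=\{z:z\equiv0\}$ is downward closed, so $Z\times Z$ is an order bisimulation and $r\sim0$.

Suppose that $N'$ does not have unique decomposition. Take $p,y,C,c,D$ in $N'$ as in Lemma~\ref{lem:minimal}, and let
\[
R=\{(x_1,x_2)\in D\times D: c+x_1=c+x_2\}.
\]
Let $x_1\mathrel{R}x_2$ and $x_2'\preceq x_2$. Then $c+x_2'\preceq c+x_1$. Apply precompositionality to the members of $C\uplus X$, where $X$ decomposes $x_1$. By (R), the unchanged members include $C$, so $c+x_2'=c+x_1'$ for some $x_1'\preceq x_1$. The inverse image of $R$ in $N$ is contained in $\equiv$, since $\equiv$ is cancellative and contains $\sim$. It is therefore an order bisimulation. As $p\mathrel{R}y$, we get $p=y$, a contradiction.

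So $N'$ has unique decomposition, and in particular it is cancellative. If $x\equiv y$, then $x+z\preceq y+z\preceq x+z$ for some $z$. Hence $[x]+[z]=[y]+[z]$ and $x\sim y$. This proves the first statement.

For the second, work in $N'$. The decompositions of the $x_n$ involve only the finitely many indecomposables in the decomposition of $w$, and each is a descendant of the preceding one. List these indecomposables so that larger ones come first. By \eqref{eq:desc}, the vectors of multiplicities are lexicographically non-increasing, so they are eventually constant.
\end{proof}

\begin{rem}
The theorem also describes what survives for normed processes. Let $n(x)$ be the least number of visible steps in a run from $x$ to $0$. Call $x$ \emph{totally normed} if $0<n(x')<\infty$ for every $x'\ne0$ reachable from $x$. On the monoid of totally normed classes, let $y\preceq x$ if $x$ reaches $y$ by a run with exactly $n(x)-n(y)$ visible steps. Since $n$ is additive, this is a splitting partial order with rank $n$. So totally normed processes have unique decomposition once $P$ and $Q$ are identified whenever $P\parallel R\approx Q\parallel R$ for some totally normed $R$. The failure of cancellation seen in Example~\ref{exa:loop} is thus the only obstruction.
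\end{rem}

\section{Cancellation}\label{sec:cancellation}

In this section and the next, $M$ is one of two monoids: the tame processes modulo $\approx_b$ (the \emph{branching case}), or the tame, locally finite processes modulo $\approx_w$ (the \emph{weak case}).

Reachability in $M$ has cycles, and $0$ need not be reachable, so Theorem~\ref{thm:stable} does not apply to it. We shall apply the theorem to a quotient of $M$ for each visible action, and then prove that the resulting stable quotients together distinguish all elements of $M$.

\begin{lem}\label{lem:rank}
Let $\rightsquigarrow$ be a relation on $M$ with no infinite sequence $x_0\rightsquigarrow x_1\rightsquigarrow\cdots$, and let $\unrhd$ be a reflexive relation on $M$. Suppose that
\begin{enumerate}
\item $x\unrhd y\rightsquigarrow z$ implies $x\rightsquigarrow z$; and
\item $x+y\rightsquigarrow w$ if and only if $w=x'+y'$, where either $x\rightsquigarrow x'$ and $y\unrhd y'$, or $x\unrhd x'$ and $y\rightsquigarrow y'$.
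\end{enumerate}
Define the ordinal $h(x)=\sup\{h(x')+1:x\rightsquigarrow x'\}$. Then $x\unrhd y$ implies $h(x)\ge h(y)$, and $h(x+y)=h(x)\oplus h(y)$ for all $x,y$.
\end{lem}
\begin{proof}
The first claim follows from condition 1. For the second, use induction on $h(x)\oplus h(y)$. Each successor $x'+y'$ as in condition 2 has $h(x')\oplus h(y')<h(x)\oplus h(y)$, so $h(x+y)\le h(x)\oplus h(y)$. Conversely, for $\xi<h(x)$ there is $x\rightsquigarrow x'$ with $h(x')\ge\xi$, and then $h(x+y)>h(x'+y)\ge\xi\oplus h(y)$. The same holds with $x$ and $y$ exchanged.
\end{proof}

\paragraph{One action at a time}
Fix $a\in\Act$. By tameness and (P3), Lemma~\ref{lem:rank} applies to $\wstep{a}$ and $\sil$; call the resulting function $\rho_a$. The set $F_a=\{u:\rho_a(u)=0\}$ of elements that do not enable $a$ is a submonoid closed under $\sil$. Define a congruence on $M$ by
\[
x\sim_a y\quad\text{if}\quad x+u=y+u'\text{ for some }u,u'\in F_a.
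\]
If $x\sim_a y$ and $x\wstep{\alpha}x'$ with $\alpha\in\{a,\tau\}$, then $y\wstep{\alpha}y'$ for some $y'\sim_a x'$. This follows by applying (P3) to $y+u'\wstep{\alpha}x'+u$, as $u'$ does not enable $a$.

Put $y\preceq_a x$ if $x$ reaches some $y'\sim_a y$ by steps labelled $a$ or $\tau$. By the preceding observation this defines a preorder on $M/{\sim_a}$. It is compatible and precompositional by (P3). Tameness implies that every element reaches $F_a$ by such steps, so $0\preceq_a x$. Finally, $\rho_a$ induces a rank. Hence Theorem~\ref{thm:stable} applies to $M/{\sim_a}$.

Let $\sqsubseteq_a$ and $\equiv_a$ be the stable preorder and congruence of $M/{\sim_a}$, regarded as relations on $M$. From now on we write
\[
x\equiv y\quad\text{if}\quad x\equiv_a y\text{ for all }a\in\Act.
\]
This is a cancellative congruence, and our aim is to show that it is equality.

Since $x\sil y$ implies $y\sqsubseteq_a x$, a silent run with $\equiv_a$-equivalent end points stays within one $\equiv_a$-class. Write $x\neu y$ if $x\sil y$ and $x\equiv y$. Then
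\begin{equation}\label{eq:neutral}
x\sil x',\quad y\sil y',\quad x+y\equiv x'+y'\quad\text{imply}\quad x\neu x',\quad y\neu y',
\end{equation}
because the run may be taken through $x'+y$, and $\equiv$ is cancellative.

Let $G$ be the group of differences of $M/{\equiv}$. The \emph{effect} of a transition $x\step{\alpha}x'$ or $x\wstep{\alpha}x'$ is $\delta=x'-x\in G$, and its \emph{type} is $(\alpha,\delta)$. The type $(\tau,0)$ is called \emph{neutral}. Whether a transition changes the $\equiv_a$-class depends only on its effect.

In the branching case, (P1) and \eqref{eq:neutral} give the following.
\begin{itemize}
\item[(B)] If $x+y\step{\alpha}w$ has a non-neutral type, then there are $x\neu x_1$ and $y\neu y_1$ such that $w$ results from $x_1+y_1$ by a single step of that type in one of the summands.
\end{itemize}

\begin{lem}\label{lem:chain}
\begin{enumerate}
\item Let $x_0\sil x_1\sil\cdots$, where each $x_n$ divides a multiple of a fixed $w$ modulo $\equiv$. For each $a$, the sequence is eventually constant modulo $\equiv_a$. In the weak case it is eventually constant modulo $\equiv$.
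\item There is no infinite sequence $x_0\wstep{\alpha}x_1\wstep{\alpha}\cdots$ of transitions of one non-neutral type.
\end{enumerate}
\end{lem}
\begin{proof}
For a single $a$, the first statement is Theorem~\ref{thm:stable}(2). If $x_0$ does not enable $a$, then all $x_n$ are in $F_a$, and so $x_n\equiv_a0$. In the weak case only finitely many other actions remain.

For visible $\alpha$, the second statement follows from tameness. If $\alpha=\tau$, there is an $a$ such that all the transitions change the $\equiv_a$-class. But $x_n+nx_0\equiv x_0+nx_1$, so this contradicts the first statement with $w=x_0+x_1$.
\end{proof}

The next lemma connects the different actions. It turns an equivalence modulo one $\equiv_a$ into a silent run that preserves all the $\equiv_b$.

\begin{lem}\label{lem:lift}
If $x\equiv_a y$, then $y+z+u\neu x+z+u'$ for some $z\in M$ and $u,u'\in F_a$.
\end{lem}
\begin{proof}
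Choose $z$ with $x+z\preceq_a y+z\preceq_a x+z$. The two elements have the same value of $\rho_a$, so the witnessing runs contain no $a$. Hence there are $s_0\sil s_1\sil s_2$ with $s_0=y+z$, $s_1\sim_a x+z$ and $s_2\sim_a s_0$. Write $s_2+u_0=s_0+v$ with $u_0,v\in F_a$.

We extend this to an infinite sequence $s_0\sil s_1\sil\cdots$ satisfying
\begin{equation}\label{eq:copy}
s_{n+2}+u_n=s_n+v,\qquad u_n\in F_a.
\end{equation}
Given \eqref{eq:copy} for $n$, we have $s_{n+2}+u_n\sil s_{n+1}+v$. By (P3) there are $s_{n+2}\sil s_{n+3}$ and $u_n\sil u_{n+1}$ that satisfy \eqref{eq:copy} for $n+1$. By \eqref{eq:copy}, $s_{n+2}\sim_a s_n$, and every $s_n$ divides a multiple of $s_0+s_1+v$.

We claim that the sequence can be chosen so that $s_n\neu s_{n+1}$ for all large $n$. In the weak case this is Lemma~\ref{lem:chain}(1). In the branching case, fix a run through $s_0,s_1,s_2$, and let $T$ be the finite set of non-neutral types of its steps. Suppose that $s_n\sil s_{n+1}$ by steps that are neutral or have a type in $T$. Then the same is true of $s_{n+2}+u_n\sil s_{n+1}+v$. Splitting this run step by step, using (P3) and \eqref{eq:neutral} for neutral steps and (B) for the others, we can ensure that it is also true of $s_{n+2}\sil s_{n+3}$. Each type in $T$ changes the $\equiv_b$-class for some $b$, so by Lemma~\ref{lem:chain}(1) it occurs only finitely often in the resulting run. This proves the claim.

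Take a large even $n$. There are $e,e',f,f'\in F_a$ with $s_n+e=y+z+e'$ and $s_{n+1}+f=x+z+f'$. Then
\[
y+z+(e'+f)=s_n+e+f\neu s_{n+1}+e+f=x+z+(e+f').\qedhere
\]
\end{proof}

\paragraph{The branching case}
Here it suffices to count steps of a given type.

\begin{prop}\label{prop:branching}
In the branching case, $x\equiv y$ implies $x=y$.
\end{prop}
\begin{proof}
We show that $\{(P,Q):[P]\equiv[Q]\}$ is a branching bisimulation. Let $x\equiv y$ and $x\step{\alpha}x'$. A neutral step is answered by staying put, so suppose that the step has a non-neutral type $m$. Write $w\rightsquigarrow w'$ if $w\neu w_1\step{\alpha}w_2\neu w'$ with a middle step of type $m$. Lemma~\ref{lem:rank} applies to $\rightsquigarrow$ and $\neu$, by Lemma~\ref{lem:chain}(2), (P3), \eqref{eq:neutral} and (B). Let $h$ be the resulting function.

If $\alpha$ is visible, let $a=\alpha$; otherwise choose $a$ with $x\not\equiv_a x'$. Elements of $F_a$ do not enable $a$, and their silent steps preserve the $\equiv_a$-class. So $h$ vanishes on $F_a$. Lemma~\ref{lem:lift} now gives $h(y)\oplus h(z)\ge h(x)\oplus h(z)$ for some $z$, whence $h(y)\ge h(x)>0$. Thus $y\neu y_1\step{\alpha}y'$ with a last step of type $m$. We have $y_1\equiv x$ and therefore $y'\equiv x'$. By (P1), every process in $y$ has the required answer.
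\end{proof}

\paragraph{The weak case}
A weak transition may be shared between components, so counting does not suffice. We shall correct an answer for one action after another.

\begin{lem}\label{lem:transfer}
In the weak case, if $y+z\wstep{\alpha}x+z$, then $y\wstep{\alpha}y'$ for some $y'\equiv x$.
\end{lem}
\begin{proof}
Start with $y_0=y$, $z_0=z$ and $\alpha_0=\alpha$. Given $y_n+z_n\wstep{\alpha_n}x+z_n$, use (P3) to write
\[
x+z_n=y_{n+1}+z_{n+1},\qquad y_n\wstep{\beta_n}y_{n+1},\qquad z_n\wstep{\alpha_{n+1}}z_{n+1},
\]
where one of $\beta_n,\alpha_{n+1}$ is $\alpha_n$ and the other is $\tau$. Then $y_{n+1}+z_{n+1}\wstep{\alpha_{n+1}}x+z_{n+1}$, so the construction continues. Since $z$ is tame, for all large $n$ we have $\alpha_n=\tau$ and $y\wstep{\alpha}y_n$. Each $z_n$ divides $z+nx$, so $z_n\equiv z_{n+1}$ for large $n$ by Lemma~\ref{lem:chain}(1). Cancelling modulo $\equiv$ gives $y_{n+1}\equiv x$.
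\end{proof}

\begin{prop}\label{prop:weak}
In the weak case, $x\equiv y$ implies $x=y$.
\end{prop}
\begin{proof}
Write $H_\alpha(y,t)$ if $y+z\equiv w\wstep{\alpha}t+z$ for some $w$ and $z$. Note that $H_\tau(y,t)$ implies $t\sqsubseteq_b y$ for all $b$. We claim:
\begin{itemize}
\item[($\dagger$)] If $H_\alpha(y,t)$ and $\alpha\in\{b,\tau\}$, then $y\wstep{\alpha}y'$ for some $y'$ with $y'\equiv_b t$ and $H_\tau(y',t)$.
\end{itemize}
Let $w,z$ witness $H_\alpha(y,t)$. By Lemma~\ref{lem:lift}, $y+z+z'+u\neu w+z'+u'$ for some $z'$ and some $u,u'\in F_b$. Cancellation gives $u\equiv u'$. Also
\[
(y+u)+(z+z')\wstep{\alpha}(t+u')+(z+z').
\]
Apply Lemma~\ref{lem:transfer} and then (P3), recalling that $u$ does not enable $b$. We obtain $y\wstep{\alpha}y'$ and $u\sil u''$ with $y'+u''\equiv t+u'\equiv t+u$. As $u,u''\in F_b$, we have $y'\equiv_b t$. Finally, $y'+u''\equiv t+u\sil t+u''$ shows $H_\tau(y',t)$. This proves ($\dagger$).

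Now let $x\equiv y$ and $x\wstep{\alpha}x'$, so that $H_\alpha(y,x')$. There is $y\wstep{\alpha}y_0$ with $H_\tau(y_0,x')$: take $y_0=y$ if $\alpha=\tau$, and otherwise use ($\dagger$) with $b=\alpha$. Let $b_1,\dots,b_k$ be the actions enabled by $y_0$. Repeated use of ($\dagger$) gives $y_0\sil y_1\sil\dots\sil y_k$ with $y_i\equiv_{b_i}x'$ and $H_\tau(y_i,x')$ for $1\le i\le k$.

We have $x'\sqsubseteq_b y_k$ for all $b$. If $b=b_i$, then also $y_k\sqsubseteq_b y_i\equiv_b x'$. For any other $b$, we have $y_k\in F_b$, so $y_k\equiv_b0\sqsubseteq_b x'$. Hence $y\wstep{\alpha}y_k\equiv x'$. By (P1), $\{(P,Q):[P]\equiv[Q]\}$ is a weak bisimulation.
\end{proof}

\begin{cor}\label{cor:cancel}
In both cases, $M$ is cancellative.
\end{cor}

\section{Unique decomposition of tame behaviour}\label{sec:main}

A factor of a non-terminating process need not be reachable from it. To compare two decompositions we therefore construct their common factors as new transition systems.

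We may now regard $M$ as a submonoid of $G$. Let $\mv{\alpha}$ denote the relation $\step{\alpha}$ on $M$ in the branching case, and $\wstep{\alpha}$ in the weak case. A \emph{move} is the type $(\alpha,x'-x)$ of some $x\mv{\alpha}x'$. Always $x\mv{\tau}x$, since prefixing a $\tau$-step preserves the class of a process. In the branching case, (B) now says that if $x+y$ has a step of a non-neutral type, then so has $x$ or $y$.

\begin{lem}\label{lem:move}
Let $(\alpha,\delta)$ be a move and let $y\in M$.
\begin{enumerate}
\item If $y+\delta\in M$, then $y\mv{\alpha}y+\delta$.
\item If $y+n\delta\in M$ for all $n\in\N$, then the move is neutral.
\end{enumerate}
\end{lem}
\begin{proof}
For the first statement we may assume that the move is not neutral. Let $x\mv{\alpha}x+\delta$. In the weak case, apply Lemma~\ref{lem:transfer} to $y+x\wstep{\alpha}(y+\delta)+x$. In the branching case, Lemma~\ref{lem:chain}(2) lets us choose $x$ so that $x+\delta$ has no step of type $(\alpha,\delta)$. The element $(y+\delta)+x=y+(x+\delta)$ has such a step because $x$ has one. Hence $y$ has one. The second statement follows from the first and Lemma~\ref{lem:chain}(2).
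\end{proof}

For subsets $I,J$ of $G$, let $I+J=\{x+y:x\in I,\ y\in J\}$. A non-empty set $I\subseteq M$ \emph{admits} the move $(\alpha,\delta)$ if $I+\delta\subseteq M$. We turn the non-empty subsets of $M$ into processes by declaring
\[
I\step{\alpha}I+\delta\quad\text{whenever $I$ admits the move $(\alpha,\delta)$}.
\]
Thus $I$ makes the moves that all its members can make. By Lemma~\ref{lem:move}(1), each member of $I$ can follow each run of $I$. So $I$ is tame, and in the weak case it is locally finite. Let $\langle I\rangle\in M$ be its class. By the same lemma and (P1), pairing each $P$ with $\{[P]\}$ gives a bisimulation, so
\begin{equation}\label{eq:single}
\langle\{x\}\rangle=x.
\end{equation}

\begin{lem}\label{lem:sum}
$\langle I+J\rangle=\langle I\rangle+\langle J\rangle$ for all non-empty $I,J\subseteq M$.
\end{lem}
\begin{proof}
We show that the pairs $(I+J,\ I\parallel J)$ and their converses form a bisimulation. A move admitted by $I$ or by $J$ is admitted by $I+J$, so steps of $I\parallel J$ are answered directly. It remains to answer a move $m=(\alpha,\delta)$ admitted by $I+J$.

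In the branching case, $I$ or $J$ admits $m$. Otherwise $m$ is not neutral, and there are $x\in I$ and $y\in J$ that have no step of type $m$. But $x+y$ has such a step by Lemma~\ref{lem:move}(1), contrary to (B).

Consider the weak case. Two moves, at most one of which has a visible label, can be added: add the effects and keep the visible label, if there is one. By (P3) the sum is a move. Call $(I,J)$ \emph{good} if every move admitted by $I+J$ is a sum $m_1+m_2$ such that $I$ admits $m_1$ and $J$ admits $m_2$. It suffices to show that all pairs are good, for then $I\parallel J$ can answer in two steps. Pairs of singletons are good by Lemma~\ref{lem:move}(1) and (P3). We claim:
\begin{itemize}
\item[($\ddagger$)] If $(\{x\},J')$ is good for all $x\in M$ and all translates $J'\subseteq M$ of $J$, then $(I,J)$ is good for all $I$.
\end{itemize}
Applied to singletons $J$, the claim shows, by symmetry, that every pair containing a singleton is good. A second application shows that every pair is good.

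To prove ($\ddagger$), let $I+J$ admit $m=(\alpha,\delta)$. Consider pairs of moves $(m_1,m_2)$, with effects $\delta_1,\delta_2$, such that $m=m_1+m_2$ and $J$ admits $m_2$. One such pair is $(m,(\tau,0))$. Given such a pair and $x\in I$, the set $\{x\}+(J+\delta_2)$ admits $m_1$. So $m_1=m_1'+e$, where $\{x\}$ admits $m_1'$ and $J+\delta_2$ admits $e$. Then $(m_1',m_2+e)$ is another such pair; we say that it results from \emph{adjusting to $x$}. If $\{x\}$ did not admit $m_1$, the effect of $e$ is non-zero.

Suppose that there is no such pair for which $I$ admits $m_1$. Fix $x_0\in I$ and $y_0\in J$. Adjust alternately to $x_0$ and to a member of $I$ that does not admit the current $m_1$, and continue forever. By Lemma~\ref{lem:move}(1), the successive elements $y_0+\delta_2$ are linked by weak transitions whose types are the moves $e$. At most one of these has a visible label. After each adjustment to $x_0$ we have $x_0+\delta_1\in M$, so $y_0+\delta_2$ divides the fixed element $x_0+y_0+\delta$. By Lemma~\ref{lem:chain}(1), the subsequence of these elements is eventually constant. By (P2), so is the whole sequence. But every second adjustment has a non-zero effect, a contradiction.
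\end{proof}

\begin{prop}\label{prop:gcd}
For each non-empty $I\subseteq M$, the element $\langle I\rangle$ divides every member of $I$, and every common divisor of $I$ divides $\langle I\rangle$.
\end{prop}
\begin{proof}
If $c$ is a common divisor, then $I=\{c\}+I'$ for some $I'\subseteq M$. So $\langle I\rangle=c+\langle I'\rangle$ by Lemma~\ref{lem:sum} and \eqref{eq:single}.

Now let $x\in I$. Put $I^*=\{g\in G:I+g\subseteq M\}$ and $K=I+I^*\subseteq M$. Suppose that $K$ admits a move $(\alpha,\delta)$. Then $I^*+\delta\subseteq I^*$. Since $0\in I^*$, we get $n\delta\in I^*$, and hence $x+n\delta\in M$, for all $n$. By Lemma~\ref{lem:move}(2) the move is neutral. So the only transition of $K$ is a $\tau$-loop, and $\langle K\rangle=0$. As $x+I^*\subseteq M$, we conclude that
\[
\langle I\rangle+\langle x+I^*\rangle=\langle\{x\}+K\rangle=x+\langle K\rangle=x.\qedhere
\]
\end{proof}

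\begin{thm}\label{thm:main}
\begin{enumerate}
\item Every tame, locally finite process has exactly one parallel decomposition modulo branching bisimilarity, and exactly one modulo weak bisimilarity.
\item Every tame process has at most one parallel decomposition modulo branching bisimilarity.
\end{enumerate}
\end{thm}
\begin{proof}
Let $p\in M$ be an indecomposable that divides $x+y$ but not $x$. By Proposition~\ref{prop:gcd}, $\langle\{p,x\}\rangle$ is a divisor of $p$ other than $p$, so it is $0$. Hence $\langle\{p+y,x+y\}\rangle=y$ by Lemma~\ref{lem:sum}. Since $p$ divides both $p+y$ and $x+y$, it divides $y$.

It follows that each member of one decomposition of an element divides, and so equals, a member of any other decomposition. By Corollary~\ref{cor:cancel} and induction on size, the two decompositions coincide. This proves uniqueness in both statements.

For locally finite $x$, only finitely many $\rho_a(x)$ are non-zero. Their natural sum $\rho(x)$ is additive, and by (P4) it vanishes only at $0$. If $x=y+z$ with $y,z\ne0$, then $\rho(y),\rho(z)<\rho(x)$. Existence follows by induction on $\rho(x)$.
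\end{proof}

If $x+y$ is tame and reaches finitely many classes, then so does $x$, because $x'\mapsto x'+y$ is injective. So the components of a tame finite-state process are finite-state up to $\approx$.

Say that $P$ \emph{covers} $Q$ if some process reachable from $P$ has all the finite and infinite traces of $Q$. The next corollary makes precise the sense in which tameness cannot be weakened.

\begin{cor}\label{cor:optimal}
Let $\Act$ be finite. Modulo either bisimilarity, a process is tame if and only if every process it covers has a unique parallel decomposition.
\end{cor}
\begin{proof}
A tame process covers only tame processes. Any other process covers, for some $a$, the process $L$ of Example~\ref{exa:loop}.
\end{proof}

\section{Communication}\label{sec:ccs}

Suppose that some visible actions come in complementary pairs $a,\bar a$. The CCS composition $P\mid Q$ has the interleaving transitions, and also $P\mid Q\step{\tau}P'\mid Q'$ whenever $P\step{a}P'$ and $Q\step{\bar a}Q'$ (where $\bar{\bar a}=a$). Modulo either bisimilarity, processes form a commutative monoid under this operation too. Theorem~\ref{thm:main} does not carry over.

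\begin{exmp}\label{exa:ccs}
Consider the cycles $S\step{a}T\step{b}S$ and $\bar S\step{\bar a}\bar T\step{\bar b}\bar S$, with four distinct actions. Each of the four states enables a different single action and cannot perform it twice in succession. So they are pairwise inequivalent indecomposables. From $S\mid\bar S\step{\tau}T\mid\bar T\step{\tau}S\mid\bar S$ we get $S\mid\bar S\approx T\mid\bar T$.

This process is tame. The only $a$-steps in its transition system are $S\mid\bar T\step{a}T\mid\bar T$ and $S\mid\bar S\step{a}T\mid\bar S$, and neither lies on a cycle labelled by $a$ and $\tau$ alone. The other actions are symmetric.
\end{exmp}

Lemma~\ref{lem:minimal} does, however, extend the results for finite CCS processes \cite{Mol89,ACIL22}. No bound on trace length is required, and there is no condition on the alphabet, on branching or on divergence.

\begin{thm}\label{thm:ccs}
Every process without infinite traces has a unique decomposition with respect to CCS composition, modulo both $\approx_b$ and $\approx_w$. The same holds for interleaving.
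\end{thm}
\begin{proof}
Interleaving is the case without complementary pairs. The classes of processes without infinite traces form a submonoid $N$ that contains the divisors of its members. Let $y\preceq x$ if $y$ is reachable from $x$. This preorder is compatible and precompositional. Every $r\ne0$ reaches $0$ by a run with a visible step: perform visible actions until none is enabled. No cycle of classes contains a visible step, so $\preceq$ is antisymmetric by (P2). If $x\lhd y$, then $y$ reaches $x$ by a run with a visible step, so $\lhd$ is well-founded.

Suppose that unique decomposition fails, and take $p,y,C,c,D$ as in Lemma~\ref{lem:minimal}. We obtain the contradiction $p=y$ by showing that
\[
R=\{(P_1,P_2):[P_1],[P_2]\in D,\ c+[P_1]=c+[P_2]\}
\]
is a bisimulation of the kind considered. Let $P_1\mathrel{R}P_2$ and $P_2\step{\alpha}P_2'$. Let $X$ decompose $[P_1]$, and let $Q_1,\dots,Q_n$ represent the members of $C\uplus X$. The step from $c+[P_2]$ to $c+[P_2']$ is answered by a run of $Q_1\mid\dots\mid Q_n$.

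By (R) we can number the components so that $Q_1,\dots,Q_k$ represent $C$ and end this run in their original classes. These components perform no visible action, not even as part of a communication, and by (P2) they stay in their classes throughout. Deleting their steps leaves a run of $Q_{k+1}\mid\dots\mid Q_n\approx P_1$ with the same trace. When this run is in a class $x$, we have $x\in D$, and the original run is in $c+x$ at the corresponding point. Transferring it to $P_1$ by (P1) therefore gives the answer required by $R$, including the intermediate state in the branching case.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

For interleaving over a finite alphabet, a failure of unique decomposition modulo branching or weak bisimilarity always involves the infinite repetition of one visible action. Over infinite alphabets, Theorem~\ref{thm:main}(2) and Example~\ref{exa:weak} show that the two equivalences differ on uniqueness.

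Corollary~\ref{cor:optimal} concerns conditions on traces only. An individual process may have a unique decomposition without being tame, and our theorem does not subsume the results for normed processes modulo strong bisimilarity, or those for name-passing calculi. We leave two questions open. Does a finite-state process have a unique decomposition if no reachable class $x$ satisfies $x\wstep{a}x$ for a visible $a$? And does Theorem~\ref{thm:main}(1) hold for CCS composition if divergence, on which Example~\ref{exa:ccs} relies, is excluded as well?

\end{document}
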